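\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}{Lemma}
\def\sm{\setminus}
\def\es{\emptyset}
\def\CC{\mathcal{C}}

\begin{document}

\title{Coloring graphs with no induced five-vertex path\\ or generalized gem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-gem is the join of $P_4$ and $K_t$. Chudnovsky, Karthick, Maceli and Maffray proved that ($P_5$,\,1-gem)-free graphs satisfy $\chi\le\lceil\frac{5\omega}{4}\rceil$. We show that, for every $t$ and all sufficiently large $\omega$, the largest chromatic number of a ($P_5$,\,$t$-gem)-free graph with clique number $\omega$ is exactly $\lceil\frac{5\omega+3t}{4}\rceil-1$. We deduce that ($P_5,H$)-free graphs satisfy $\chi\le\frac54\omega+O(1)$ if and only if $H$ is an induced subgraph of $C_4$ or of some $t$-gem.
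\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $P_n$, $C_n$, $K_n$ for the path, cycle and complete graph on $n$ vertices. A graph is \emph{$(H_1,H_2)$-free} if it has no induced subgraph isomorphic to $H_1$ or $H_2$. The \emph{$t$-gem} consists of a $P_4$, a $K_t$, and all edges between them. The 1-gem is the \emph{gem}. Let $\CC_t$ be the class of ($P_5$,\,$t$-gem)-free graphs. These classes increase with $t$, and every $P_5$-free graph lies in one of them.

Gy\'arf\'as \cite{Gy} proved that the chromatic number of a $P_5$-free graph is bounded by a function of its clique number, and Nguyen \cite{Ng} recently showed that a polynomial suffices. No linear function does, so it is natural to exclude a second graph. For ($P_5$,\,gem)-free graphs, Choudum, Karthick and Shalu \cite{CKS} obtained the bound $4\omega$, Cameron, Huang and Merkel \cite{CHM} obtained $\lfloor\frac{3\omega}2\rfloor$, and Chudnovsky, Karthick, Maceli and Maffray \cite{CKMM} obtained $\lceil\frac{5\omega}4\rceil$. The exact function is $\lceil\frac{5\omega-1}{4}\rceil$ (see Gei{\ss}er \cite{Ge}), as it is for ($P_5,C_4$)-free graphs \cite{BGS}. For general $t$, Ju and Huang \cite{JH} proved that the $2K_2$-free members of $\CC_t$ satisfy $\chi=\omega$ once $\omega$ is large. We determine the optimal bound for the whole of $\CC_t$ when $\omega$ is large.

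\begin{theorem}\label{thm:main}
For every $t\ge1$ there is an integer $\omega_t$, with $\omega_1=1$, such that every ($P_5$,\,$t$-gem)-free graph $G$ with $\omega(G)\ge\omega_t$ satisfies
\[\chi(G)\le\left\lceil\frac{5\omega(G)+3t}{4}\right\rceil-1.\]
Moreover, this value is attained for every clique number at least $t$.
\end{theorem}

Some threshold is necessary for large $t$. Indeed, $\CC_t$ contains all $P_5$-free graphs with $\omega\le t+1$, including complements of triangle-free graphs whose chromatic number is superlinear in $t$ \cite{Er}. Our value of $\omega_t$ comes from Ramsey's theorem, and for $t\ge 2$ we do not determine the smallest one.

Theorem~\ref{thm:main} leads to a complete list of the graphs that can replace the gem without increasing the coefficient $\frac54$.

\begin{theorem}\label{thm:dich}
If $H$ is an induced subgraph of $C_4$ or of some $t$-gem, then there is a constant $c$ such that every ($P_5,H$)-free graph satisfies $\chi\le\frac54\omega+c$. For every other graph $H$ there are ($P_5,H$)-free graphs with $\omega$ arbitrarily large and $\chi\ge\frac43\omega$.
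\end{theorem}

Put $k_t(q)=\lceil\frac{5q+3t}{4}\rceil-1$, so that $k_{t+1}(q+1)=k_t(q)+2$. The following examples show that Theorem~\ref{thm:main} is tight. For $t=1$, take $K_1$ if $q=1$, and otherwise replace the vertices of $C_5$ by cliques of sizes $\lceil\frac q2\rceil,\lfloor\frac q2\rfloor,\lceil\frac q2\rceil,\lfloor\frac q2\rfloor,\lfloor\frac q2\rfloor$. There is no stable set of size three, so $\chi\ge k_1(q)$.

Given $G\in\CC_t$, substitute copies of $G$ for two non-adjacent vertices of $C_5$ (for $G=C_5$ this is the example of \cite{ELMM}). The new graph is $P_5$-free and has clique number $\omega(G)+1$. A $P_4$ inside a copy gains just two common neighbors, which are non-adjacent, and any other $P_4$ has no common neighbor. So the new graph is in $\CC_{t+1}$. With $\chi(G)+1$ colors, the three remaining vertices of the $C_5$ would all have the same color. Hence its chromatic number is $\chi(G)+2$.

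\medskip
The proof of Theorem~\ref{thm:main} rests on a structural result, for which we need some terminology. We identify a vertex set with the subgraph it induces, and all paths and cycles are induced. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A vertex outside $S$ is \emph{mixed} on $S$ if it is neither complete nor anticomplete to $S$, and $S$ is \emph{homogeneous} if no vertex is mixed on it. An \emph{anticomponent} is the vertex set of a component of the complement. Let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and $\Gamma(S)$ the set of vertices complete to $S$. In a graph of $\CC_t$, the set $\Gamma(K)$ is $P_4$-free for every clique $K$ with $|K|\ge t$. Equivalently, a set complete to a $P_4$ has clique number less than $t$.

We use freely that $P_4$-free graphs are perfect, that each of their maximal stable sets meets each maximal clique, and that each one with two or more vertices is disconnected or has a disconnected complement \cite{CLS}. We also need three simple facts.
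\begin{enumerate}[(F1)]\itemsep=0pt
\item In a $P_5$-free graph, no vertex is mixed on two anticomplete connected sets.
\item In a $P_5$-free graph, the neighbors on a $C_5$ of a vertex outside it cannot be a single vertex or two consecutive vertices.
\item In a $P_4$-free graph, if a clique $K$ is contained in $N(U)$, then $K\subseteq N(U')$ for some $U'\subseteq U$ with $|U'|\le 2$.
\end{enumerate}
For (F3), suppose that a minimal such $U'$ has three members $u,u',u''$, with private neighbors $c,c',c''\in K$. Then $u$-$c$-$c'$-$u'$ or $u$-$u'$-$c'$-$c''$ is a $P_4$.

A \emph{pentagon} is a union $Q$ of disjoint non-empty cliques $Q_1,\dots,Q_5$, with $Q_i$ complete to $Q_{i+1}$ and anticomplete to $Q_{i+2}$ (indices modulo 5). It is \emph{$s$-thick} if $|Q_i|\ge s$ for all $i$. Given $Q$, define the following sets:
\begin{itemize}\itemsep=0pt
\item $A_i$: the vertices complete to $Q_{i-1}\cup Q_{i+1}$ and anticomplete to $Q_{i-2}\cup Q_{i+2}$ (so $Q_i\subseteq A_i$);
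\item $Y_i$: the vertices complete to $Q_i\cup Q_{i-2}\cup Q_{i+2}$ and anticomplete to the rest of $Q$;
\item $X_i$: the vertices anticomplete to $Q_i$ and complete to the rest of $Q$;
\item $Z$ and $F$: the vertices complete, respectively anticomplete, to $Q$.
\end{itemize}
Let $A$, $X$, $Y$ be the unions of the $A_i$, $X_i$, $Y_i$. A non-empty set $L\subseteq A_i$ is \emph{redundant} if it is anticomplete to $Q_i$ and $N(L)$ is complete to $Q_i$. An anticomponent of $X\cup Y$ is \emph{split} if it meets two of the sets $Y_i$.

\begin{theorem}\label{thm:struc}
Let $G\in\CC_t$ have a $t$-thick pentagon $Q$.
\begin{enumerate}[(a)]\itemsep=0pt
\item The sets above partition $V(G)$, all but $F$ are $P_4$-free, and every component of each $A_i$ is homogeneous.
\item $A_i$ is complete to $A_{i+1}\cup Y_i\cup X_{i-1}\cup X_{i+1}$ and anticomplete to $F$. No vertex of $X\cup Y$ is mixed on a component of $F$.
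\item The cliques can be numbered so that $Y=Y_1\cup Y_4$. Any two of the sets $X_1,\dots,X_5,Y_1,Y_4,Z$ are then complete to each other, except possibly $Y_1$ and $Y_4$.
\item Every anticomponent of each $X_i$ and each $Y_i$ is homogeneous in $G\sm F$.
\item If $u\in X\cup Z$ is complete to $Q_{i-1}\cup Q_i\cup Q_{i+1}$, then every component of $A_i$ that is not complete to $u$ is redundant.
\item With the numbering of (c), let $E$ be split and put $E_i=E\cap Y_i$. Then $E_1$ is anticomplete to $E_4$, and $E$ is homogeneous in $G\sm A$. If $E$ has a neighbor in $F$, then each of $E_1,E_4$ is complete or anticomplete to each $A_i$, and $A_i$ is anticomplete to $A_{i+2}$ unless $i=4$.
\end{enumerate}
\end{theorem}

Similar partitions are used in \cite{CKMM,JH}. Theorem~\ref{thm:struc} lets us cut off a thick pentagon along a union of homogeneous sets, in the spirit of \cite{BGS}. To put it back we must limit the number of colors on $Z$, and much of Section~\ref{sec:col} concerns such limits.

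\section{Proof of Theorem~\ref{thm:struc}}

Throughout this section $v_i$ denotes a vertex of $Q_i$ and $a_i$ a vertex of $A_i$.

\begin{claim} Item (a) holds.\end{claim}
\begin{proof}
Let $aa'$ be an edge of $A_1$, and let $u\neq a'$ be adjacent to $a$ but not to $a'$. Suppose that $u$ has a neighbor $v_3$. Then $a'$-$a$-$u$-$v_3$ is a $P_4$, so $u$ is not complete to $Q_2$. This path does not extend to a $P_5$, so $u$ is complete to $Q_4$, and by symmetry $u$ is not complete to $Q_5$. Now some cycle $a'v_2v_3v_4v_5$ contradicts (F2). Thus $u$ is anticomplete to $Q_3$, and likewise to $Q_4$. Applying (F2) to the cycles $av_2v_3v_4v_5$ gives $u\in A_1$.

So the components of each $A_i$ are homogeneous, and no vertex outside $A$ is mixed on any $Q_i$. The partition follows from (F2). Each part other than $F$ lies in some $\Gamma(Q_j)$.
\end{proof}

In particular, if a vertex outside $A_i$ is adjacent to exactly one of $a_i,v_i$, then $a_i$ and $v_i$ are non-adjacent. We use this without mention.

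\begin{claim} Items (b) and (c) hold.\end{claim}
\begin{proof}
Suppose that $a_1$ has a non-neighbor $u$ in $A_2$, $Y_1$ or $X_5$. Then, respectively, $a_1$-$v_5$-$v_4$-$v_3$-$u$, $u$-$v_3$-$v_2$-$a_1$-$v_5$ or $v_3$-$u$-$v_1$-$v_5$-$a_1$ is a $P_5$. By (F2), $A$ is anticomplete to $F$. Vertices of $X\cup Y$ are mixed on $Q$, so (F1) finishes (b).

Let $u,u'\in X\cup Y\cup Z$ be non-adjacent. If both are complete to $Q_j\cup Q_{j+1}$ and only $u$ is complete to $Q_{j-1}$, then $v_{j-1}$-$u$-$v_{j+1}$-$u'$ is a $P_4$ in $\Gamma(Q_j)$. Hence if both are complete to two consecutive cliques, they lie in the same part. Up to symmetry, the pairs of distinct parts that remain are $(Y_1,Y_2)$, $(X_5,Y_2)$ and $(Y_1,Y_4)$. The first gives the path $u$-$v_3$-$v_2$-$u'$-$v_5$, and the second gives $u'$-$v_5$-$v_1$-$u$-$v_3$. Finally, adjacent $u\in Y_1$ and $u'\in Y_2$ give the path $v_3$-$u$-$u'$-$v_5$ in $\Gamma(Q_4)$. So no two consecutive sets $Y_i$ are both non-empty.
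\end{proof}

\begin{claim} Item (d) holds.\end{claim}
\begin{proof}
Otherwise there are non-adjacent $u,u'$ in one set $X_i$ or $Y_i$, and a vertex $w\notin F$ outside this set that is adjacent to $u$ but not to $u'$. If $w\notin A$, then by (c) we may assume that $u\in Y_1$ and $w\in Y_4$, and $w$-$u$-$v_3$-$u'$ is a $P_4$ in $\Gamma(Q_4)$. So $w\in A_j$ for some $j$. If $u$ is complete to $Q_j$, then $u'\notin Y_j$ by (b), so $w$-$u$-$v_j$-$u'$ is a $P_4$ in $\Gamma(Q_{j-1})$ or $\Gamma(Q_{j+1})$. If not, then up to symmetry $u$ is complete to $Q_{j+1}\cup Q_{j+2}$, and $w$-$u$-$v_{j+2}$-$u'$ is a $P_4$ in $\Gamma(Q_{j+1})$.
\end{proof}

\begin{claim} Item (e) holds.\end{claim}
\begin{proof}
Let $i=3$, and let $L$ be such a component. By (a), $L$ is anticomplete to $u$ and to $Q_3$. Suppose that $a\in L$ has a neighbor $w\notin L$ that is not complete to $Q_3$. Then $w\in A_1\cup A_5\cup Y_2\cup Y_4\cup X_3$, so $w$ is complete to $Q_2$ or $Q_4$. Hence $a$-$w$-$u$-$v_3$ is not a $P_4$, so $w$ and $u$ are non-adjacent. By (c) we may assume that $w\in A_5$, and then $u\notin X_1$ by (b). Now $v_3$-$u$-$v_1$-$w$-$a$ is a $P_5$.
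\end{proof}

\begin{claim} Item (f) holds.\end{claim}
\begin{proof}
The set $E\subseteq\Gamma(Q_1)$ is $P_4$-free, so it is disconnected. Let $y_1\in E_1$ and $y_4\in E_4$. If they are adjacent, then a vertex in another component of $E$ is non-adjacent to both, contrary to (d). So $E_1$ is anticomplete to $E_4$. A neighbor $f\in F$ of $y_1$ is adjacent to $y_4$, since $f$-$y_1$-$v_4$-$y_4$-$v_2$ is not a $P_5$. By symmetry, $E$ is homogeneous in $G\sm A$.

Suppose that $f$ exists. The paths $f$-$y_1$-$v_1$-$v_2$-$a_3$ and $f$-$y_1$-$v_1$-$v_5$-$a_4$ show that $y_1$ is complete to $A_3\cup A_4$. Likewise $y_4$ is complete to $A_1\cup A_2$. An edge $y_1a_2$ gives the path $y_1$-$a_2$-$y_4$-$v_2$ in $\Gamma(Q_1)$. An edge $y_1a_5$ gives either $y_4$-$a_5$-$y_1$-$v_3$ in $\Gamma(Q_4)$ or the path $y_4$-$v_2$-$v_3$-$y_1$-$a_5$. So $y_1$ is anticomplete to $A_2\cup A_5$, and likewise $y_4$ to $A_3\cup A_5$. Finally, an edge $a_1a_3$ gives $a_3$-$a_1$-$y_4$-$v_1$ in $\Gamma(Q_2)$, and an edge $a_3a_5$ gives $a_5$-$a_3$-$y_1$-$v_3$ in $\Gamma(Q_4)$. Edges $a_4a_2$ and $a_2a_5$ are excluded by symmetry.
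\end{proof}

This proves Theorem~\ref{thm:struc}.

\section{Bounding the chromatic number}\label{sec:col}

Unless stated otherwise, $G\in\CC_t$ with $t\ge1$. By \cite{Gy}, a vertex set of bounded clique number has bounded chromatic number.

\subsection{Recoloring a neighborhood}

Let $M(r)=V(G)\sm(N(r)\cup\{r\})$. Two non-adjacent vertices $a,c\in N(r)$ form a \emph{bad pair} if there are $x,y\in M(r)$ with $x$ adjacent to $a$ but not $c$, and $y$ adjacent to $c$ but not $a$. We call $x,y$ \emph{witnesses}. They are adjacent because $G$ is $P_5$-free, so $raxyc$ is a $C_5$.

Given a stable set $R$, a \emph{cell} is an anticomponent of $N(r)$ for some $r\in R$. A coloring of $G\sm R$ is \emph{frugal} if every cell $S$ has at most $2\omega(S)$ colors. To \emph{improve} a coloring on a set $S$ is to recolor vertices of $S$ so that neither $S$ nor any cell gains a color.

\begin{lemma}\label{lem:nest}
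Consider a coloring of $G\sm R$ and sets $S'\subseteq S\subseteq V(G)\sm R$. Suppose that $S'$ is $P_4$-free, that no color appears on both $S'$ and $S\sm S'$, and that any two non-adjacent vertices of $S'$ have nested neighborhoods in $V(G)\sm S$. Then the coloring can be improved on $S'$ so that $S'$ has $\omega(S')$ colors.
\end{lemma}
\begin{proof}
Choose $v\in S'$ whose neighborhood outside $S$ is maximal. Extend its color class in $S'$ to a maximal stable set $I$ of $S'$, and give $I$ the color of $v$. For $u\in I$, each neighbor of $u$ outside $S$ is adjacent to $v$. So the coloring is proper, and every cell containing $u$ contains $v$. Since $\omega(S'\sm I)<\omega(S')$, we finish by induction.
\end{proof}

\begin{lemma}\label{lem:bdd}
There is a function $g$ with the following property. If $S$ is a $P_4$-free homogeneous set of the graph $N(r)$ and $\omega(S)\le m$, then any $k$-coloring of $G\sm r$ can be changed on $S$ into a $k$-coloring in which $S$ has at most $g(t,m)$ colors.
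\end{lemma}
\begin{proof}
Suppose that every two of $s_1,\dots,s_n\in N(r)$ form a bad pair, where $n\ge2$. For $y\in M(r)$, let $\Omega(y)$ be its set of non-neighbors among them. If $\Omega(y)$ and $\Omega(y')$ are incomparable, then $y,y'$ are witnesses of a bad pair. So they are adjacent, and the two sets are disjoint by (F2). It follows that the smallest such set containing $s_j$ is $\{s_j\}$, say $\Omega(y_j)=\{s_j\}$. The clique $\{y_3,\dots,y_n\}$ is complete to $s_1$-$y_2$-$y_1$-$s_2$, so $n\le t+1$. By Dilworth's theorem, $S$ can be partitioned into at most $p=m(t+1)$ \emph{chains}, meaning stable sets whose members have nested neighborhoods outside $S$.

We use induction on $m$, with $g(t,0)=1$. A component of $S$ with more than one vertex is the union of two homogeneous sets of smaller clique number. So we can arrange that each component has at most $h=2g(t,m-1)$ colors. Divide each component into at most $hp$ groups according to color and chain. The \emph{list} of a group is the set of colors absent from its neighbors outside $S$.

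The lists of the groups in one chain are nested. So for each chain there is a set of at most $hp$ colors that contains all its lists of size less than $hp$, and has $hp$ colors in common with each of its other lists. Groups with short lists keep their colors. Recolor the others one at a time from these sets, avoiding the colors of the other groups in the same component. Now $S$ has at most $hp^2$ colors.
\end{proof}

An \emph{anchor} for an anticomponent $S$ of $N(r)$ is a clique $W$ with $|W|\ge3t$, complete to $S$ and anticomplete to $r$, such that each vertex of $W$ has a neighbor anticomplete to $S\cup\{r\}$.

\begin{lemma}\label{lem:anchor}
Let $r\in R$, and let $W$ be an anchor for an anticomponent $S$ of $N(r)$.
\begin{enumerate}[(i)]\itemsep=0pt
\item If $x,y$ are witnesses of a bad pair in $S$, then one of them is complete to $W$ and the other has fewer than $t$ neighbors in $W$.
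\item Let $U$ be the set of all such witnesses that are complete to $W$. Every coloring of $G\sm R$ can be improved on $S$ so that $S$ has at most $\omega(S)+\omega(S\cap N(U))$ colors.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $raxyc$ be the corresponding $C_5$. Let $w\in W$, with a neighbor $w^*$ anticomplete to $\{r,a,c\}$. By (F2), $w^*$ is anticomplete to $\{x,y\}$. As $w^*$-$w$-$a$-$x$-$y$ is not a $P_5$, $w$ is adjacent to $x$ or $y$. Fewer than $t$ vertices of $W$ are adjacent to both, since these are complete to $a$-$x$-$y$-$c$. If some $w'\in W$ is adjacent only to $y$, then those adjacent only to $x$ are complete to $x$-$a$-$w'$-$c$, so there are fewer than $t$ of them. The same holds with $x,y$ exchanged. As $|W|\ge 3t$, (i) follows.

(ii) The set $S\cup U\subseteq\Gamma(W)$ is $P_4$-free, and we may assume that $S$ is disconnected. Put $S^+=S\cap N(U)$. We claim that non-adjacent $a,c\in S^+$ have the same neighbors in $U$. Suppose that $y\in U$ is adjacent to $c$ but not to $a$, and let $y'\in U$ be adjacent to $a$. By (i), $y'$ is adjacent to $c$. Then $y'$ is adjacent to $y$, since $y$-$c$-$y'$-$a$ is not a $P_4$. If $y'$ has neighbors in two components of $S$, then it is mixed on none. As $y'$ is not complete to $S$, in any case some component of $S$ is anticomplete to $y'$. Let $b$ be a vertex of it. Then $b$-$y$-$y'$-$a$ is a $P_4$ or $b$-$r$-$a$-$y'$-$y$ is a $P_5$. This proves the claim.

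So neither $S^+$ nor $S\sm S^+$ contains a bad pair, and each anticomponent $S_1$ of $S^+$ is complete to some $y\in U$. No $u\in S\sm S^+$ is mixed on $S_1$, since that would give a path $u$-$c$-$y$-$c'$ with $c,c'\in S_1$. Apply Lemma~\ref{lem:nest} to each $S_1$, taking both sets of the lemma equal to $S_1$. This leaves $\omega(S^+)$ colors on $S^+$. Then apply it to $S$ and the set $S'$ of vertices of $S$ whose color is absent from $S^+$.
\end{proof}

The next lemma is the source of the exact dependence on $t$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:two}
Let $G$ be $P_5$-free, and let $R$ be a stable set with $N(R)=V(G)\sm R$. Suppose that for each $r\in R$ the set $N(r)$ is $P_4$-free with clique number at most $m$. Then $G\sm R$ has a frugal coloring with at most $2m(\omega(G)+2)$ colors.
\end{lemma}
\begin{proof}
For $u\notin R$ put $R(u)=N(u)\cap R$. Let $y$ be a vertex with $R(y)$ maximal under inclusion, and put $S(r)=N(r)\cap M(y)$ for $r\in R(y)$. Since $G$ is $P_5$-free, every $u\in S(r)$ has $R(u)\subseteq R(y)$. Also, by (F2):
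\begin{quote}
$(*)$ If $x\in S(r)\sm S(r')$ and $x'\in S(r')\sm S(r)$, then $x,x'$ are adjacent, and every vertex of $R(y)$ is adjacent to one of them.
\end{quote}
We claim that there are stable sets $I_1,I_2\subseteq\bigcup S(r)$ such that, for each $r\in R(y)$, one of them contains a maximal stable set of $S(r)$. If the sets $S(r)$ are nested, one stable set suffices, built greedily from the smallest set upward. Otherwise take $d_1\in S(r_2)\sm S(r_1)$ and $d_2\in S(r_1)\sm S(r_2)$. By $(*)$, $R(y)=R(d_1)\cup R(d_2)$. Suppose that $r,r'\in R(d_1)$ have vertices $x,x'$ as in $(*)$, both non-adjacent to $d_1$. Then $r_1$ is adjacent to one of them, say $x$. Now $(*)$ for $r_1,r'$ makes $x$ adjacent to $d_1$, a contradiction. So the sets $S(r)\sm N(d_1)$ with $r\in R(d_1)$ are nested, and we build $I_1\ni d_1$ greedily from them. We build $I_2$ in the same way, proving the claim.

A \emph{step at $y$} gives two new colors to $I_1\cup\{y\}$ and $I_2\sm I_1$, and deletes these sets. It affects only the cells containing $y$, and lowers the clique number of each of them. So any frugal coloring of what remains extends to a frugal coloring with these two colors.

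We may assume that $G$ is connected. By a theorem of Bacs\'o and Tuza \cite{BT}, it has a dominating clique or a dominating $P_3$. So $R$ is covered by at most $\omega(G)+2$ sets $R(u)$. Take these vertices $u$ in turn. If $u$ is still present, make a step at a remaining vertex $y$ with $R(y)\supseteq R(u)$ maximal. If $u$ has been deleted, an earlier step already had $R(y)\supseteq R(u)$. After these steps the clique number of every non-empty $N(r)$ has dropped, and we finish by induction on $m$.
\end{proof}

\subsection{Spiders and ladders}

A \emph{spider} of order $n$ is a clique $K=\{v_1,\dots,v_n\}$ together with a stable set $\{r_1,\dots,r_n\}$, where $v_ir_j$ is an edge exactly when $i=j$.

\begin{lemma}\label{lem:spider}
Let $G$ contain a spider of order $n\ge 3t+12$. Let $J\supseteq K$ be the set of vertices with at most two non-neighbors in $K$, and $J_j$ the anticomponent of $J$ containing $v_j$. Then $J$ is $P_4$-free and $|J_j\cap K|\le2$. For all but a number of indices $j$ bounded in terms of $t$:
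\begin{enumerate}[(i)]\itemsep=0pt
\item $r_j$ lies in a homogeneous set $D_j$ with $v_j\in N(D_j)\subseteq J$;
\item $W=\{v_1,\dots,v_{3t}\}$ is an anchor for every anticomponent of $N(r_j)$ contained in $J_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any four vertices of $J$ have $t$ common neighbors in $K$, so $J$ is $P_4$-free. If $|J_j|>1$ then $J_j$ is disconnected, so it has a vertex anticomplete to $J_j\cap K$. Hence $|J_j\cap K|\le2$.

Let $B_j$ be the spider without $v_j$ and $r_j$. Let $D_j$ be the component containing $r_j$ of the set of vertices anticomplete to $B_j$. By (F1), each $u\in N(D_j)$ is complete to $B_j$ or to $D_j$. In particular $v_j$ is complete to $D_j$. To show that $u\in J$, we may assume that $u\ne v_j$ and that $u$ is adjacent to $r_j$. It is also adjacent to $v_i$ or $r_i$ for some $i\ne j$. If it were adjacent to neither $v_l$ nor $r_l$, then $r_j$-$u$-$v_i$-$v_l$-$r_l$ or $u$-$r_i$-$v_i$-$v_l$-$r_l$ would be a $P_5$. Hence three non-neighbors $v_a,v_b,v_c$ of $u$ would give the path $r_a$-$u$-$r_b$-$v_b$-$v_c$. So $N(D_j)\subseteq J$. As $v_j$ is the only neighbor of $D_j$ in $K$, the sets $D_j$ are pairwise anticomplete.

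Suppose that $u_j$ is mixed on $D_j$ and $u_l$ on $D_l$, where $j\ne l$. By (F1), $u_j$ is complete to $B_j\cup D_l$, and $u_l$ to $B_l\cup D_j$. Take non-neighbors $d_j\in D_j$ of $u_j$ and $d_l\in D_l$ of $u_l$, and an index $i\ne j,l$. Since $d_j$-$u_l$-$r_i$-$u_j$-$d_l$ is not a $P_5$, the vertices $u_j,u_l$ are adjacent. Any $t$ such vertices would form a clique complete to a $P_4$ of the spider. So (i) fails for fewer than $t$ indices.

No $r_i$ is mixed on $t+2$ anticomponents of $J$. Otherwise choose in the $l$th of them a neighbor $x_l$ and a non-neighbor $x_l'$ of $r_i$, with $x_l,x_l'$ non-adjacent. Then $\{x_3,\dots,x_{t+2}\}$ is complete to $r_i$-$x_1$-$x_2'$-$x_1'$. Since $r_i$ is not adjacent to $v_j$ for $j\ne i$, all but boundedly many of the sets $J_j$ are disjoint from $W$ and anticomplete to $\{r_1,\dots,r_{3t}\}$. This gives (ii).
\end{proof}

A \emph{ladder} is a clique $K$, partitioned into sets $K_1,\dots,K_7$ of size $4t$, together with vertices $g_1,\dots,g_4,f_5,f_6,f_7\notin K$ such that
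\[N(g_i)\cap K=K_1\cup\dots\cup K_i,\qquad N(f_i)\cap K=K_i\cup\dots\cup K_7,\]
and $g_4$ is anticomplete to $\{f_5,f_6,f_7\}$.

\begin{lemma}\label{lem:ladder}
If $G$ contains a ladder, then there is a non-empty set $D$ with $\chi(G)\le\max\{\chi(G\sm D),\ \omega(G)+2t+g(t,t)\}$.
\end{lemma}
\begin{proof}
Put $T(u)=(N(u)\cup\{u\})\cap K$. Excluding the $t$-gem gives:
\begin{quote}
(1) Let $|T(u)\cap T(u')|\ge t$. If $u,u'$ are non-adjacent, then $T(u)$ and $T(u')$ are nested. If they are adjacent, then $T(u)=T(u')$ or $T(u)\cup T(u')=K$.
\end{quote}
Call a vertex a \emph{candidate} if it is complete to $K_1\cup\dots\cup K_4$, has fewer than $t$ further neighbors in $K$, and is anticomplete to $\{f_5,f_6,f_7\}$. Thus $g_4$ is a candidate. Let $V^*$ be the set of vertices with at least $3t$ neighbors in each of $K_1$ and $K_7$. Choose a candidate $r$ with as many neighbors in $V^*$ as possible. Put $T=T(r)$ and $W=K_7\sm T$, and let $w$ denote a vertex of $W$. Let $D$ be the component of $\{u: T(u)=T\}$ containing $r$. Call $u$ \emph{sparse} if $|T(u)\cap T|<t$. The vertices $f_i$ are sparse.
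\begin{quote}
(2) A sparse vertex is adjacent to at most one of $g_1,g_2,g_3$. There is no path $d$-$c$-$y$ with $d\in D$ and $c,y$ sparse.
\end{quote}
By (1), $\{g_1,g_2,g_3\}$ is stable and anticomplete to $D$. If a sparse $u$ is adjacent to $g_i$ and $g_j$, where $i<j\le3$, then non-neighbors $v\in K_j$ and $v'\in K_4$ of $u$ give the path $v'$-$v$-$g_j$-$u$-$g_i$. So, given $d$-$c$-$y$, some $g_i$ with $i\le3$ and some $v\in K_1$ are anticomplete to $\{c,y\}$, and $g_i$-$v$-$d$-$c$-$y$ is a $P_5$. This proves (2).
\begin{quote}
(3) $N(D)$ is complete to $(K_6\cup K_7)\sm T$, and $D$ is homogeneous.
\end{quote}
If $f_6$ had a neighbor in $D$, there would be a path $d'$-$d$-$f_6$-$w$-$v$ with $d,d'\in D$ and $v\in K_5\sm T$. So $f_6$, and likewise $f_7$, is anticomplete to $D$. Let $u\in N(D)$ be adjacent to $d\in D$. If $u$ is not sparse, it is complete to $K\sm T$ by (1). If $u$ is sparse, it is anticomplete to $\{f_6,f_7\}$ by (2). It is then adjacent to each $v'\in T(f_6)\sm T$, for otherwise $u$-$d$-$v$-$v'$-$f_6$ is a $P_5$ with $v\in K_1\sm N(u)$. If $u$ is mixed on $D$, there is a path $d'$-$d$-$u$-$w$. It is complete to $T(u)\cap T$, so $u$ is sparse, and $f_7$ extends it to a $P_5$. This proves (3).

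Put $N_0=N(D)\cap N(f_7)$. Its vertices are not sparse, so by (1) they are complete to $r$-$v$-$w$-$f_7$ for $v\in K_1$. Thus $\omega(N_0)<t$. Non-adjacent vertices $z\in N_0$ and $a\in N(D)\sm N_0$ would give a path $f_7$-$z$-$v$-$a$ in $\Gamma(W)$, with $v\in K_6\sm T$. Hence $N(D)\sm N_0$ is a union of anticomponents of $N(r)$, and $W$ is an anchor for each. Let $U$ be the union of the corresponding sets in Lemma~\ref{lem:anchor}(ii).
\begin{quote}
(4) Every vertex of $U$ is sparse.
\end{quote}
Suppose that $y\in U$ is not sparse, and let $raxyc$ be a corresponding $C_5$. By (1), $y$ is complete to $T$. A neighbor $v\in T$ of $a$ is adjacent to $c$, since $a$-$v$-$y$-$c$ is not a $P_4$ in $\Gamma(W)$. So $v$ is complete to $a$-$r$-$c$-$y$. Thus $a$ is sparse, and has a non-neighbor $g'\in\{g_1,g_2\}$. By Lemma~\ref{lem:anchor}(i), $g'$ is not adjacent to $c$, and by (F2) it is not adjacent to $x$. The paths $g'$-$v$-$r$-$a$-$x$ show that $x$ is complete to $K'=K_1\sm N(a)$. Then $x$ is complete to $T$, since a non-neighbor $v\in T$ gives the path $r$-$v$-$y$-$x$ in $\Gamma(K')$.

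The neighbors of $c$ in $T$ are complete to $r$-$c$-$y$-$x$, so $c$ is sparse. By (2), no $f_i$ is adjacent to $c$. Hence no $f_i$ is adjacent to $x$, as $f_i$-$x$-$v$-$r$-$c$ would be a $P_5$ for $v\in K_1\sm N(c)$. By (1) applied to $x$ and $f_5$, the vertex $x$ is a candidate.

Each neighbor $p\in V^*$ of $r$ lies in $N(D)$. If $p$ is not adjacent to $x$, then either $r$-$p$-$y$-$x$ is a $P_4$ with $t$ common neighbors in $K_1$, or $r$-$p$-$w$-$y$-$x$ is a $P_5$ for $w\in W\sm N(x)$. So $x$ is adjacent to every such $p$, and also to $y\in V^*$. This contradicts the choice of $r$ and proves (4).

Let $y\in U$ and $v\in K_1\sm N(y)$. By (2), no vertex of $N(D)\cap N(y)$ is sparse, so by (1) this set is complete to $r$-$v$-$w$-$y$. Applying (F3) in $\Gamma(W)$ gives $\omega(N(D)\cap N(U))<2t$. Now color $G\sm D$, and apply Lemmas~\ref{lem:bdd} and~\ref{lem:anchor} in $G\sm(D\sm\{r\})$ with $R=\{r\}$. Then $N(D)$ has at most $\omega(N(D))+2t+g(t,t)$ colors. The set $D\subseteq\Gamma(K_1)$ is $P_4$-free, so it needs at most $\omega(G)-\omega(N(D))$ others.
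\end{proof}

\subsection{Coloring graphs with no thick pentagon}

\begin{theorem}\label{thm:thin}
Fix integers $s\ge t\ge0$ and a real $\varepsilon>0$, and let $q$ be sufficiently large. If $G\in\CC_t$ has $\omega(G)\le q$ and no $s$-thick pentagon, then $\chi(G)\le(1+\varepsilon)q$.
\end{theorem}
\begin{proof}
We use induction on $t$. Graphs in $\CC_0$ are perfect, so let $t\ge1$, and let $G$ be a minimal counterexample. By Lemma~\ref{lem:ladder}, $G$ has no ladder.

Call a vertex $v$ \emph{weak} in a $C_5$ if there is no clique of size $s$ outside the cycle whose members are adjacent, on the cycle, to exactly $v$ and its two neighbors. Every $C_5$ has a weak vertex. Indeed, suppose that a cycle $u_1\dots u_5$ has five such cliques $Q_i$. Then $Q_i$ is complete to $Q_{i+1}$ by (F2). An edge $ab$ from $Q_1$ to $Q_3$ gives the path $u_1$-$a$-$b$-$u_3$ in $\Gamma(Q_2)$. So the cliques form an $s$-thick pentagon.

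Let $B_1$ be the set of vertices that are weak in some $C_5$. Let $B_2$ be the union of the odd antiholes of the $C_5$-free graph $G\sm B_1$. These have length between $7$ and $2t+3$. By the Strong Perfect Graph Theorem \cite{SPGT}, $G\sm(B_1\cup B_2)$ is perfect. So $\chi(B_1\cup B_2)>\varepsilon q$, and $B_1$ or $B_2$ contains a clique whose size tends to infinity with $q$.

Fix $n$ large in terms of $s,t,\varepsilon$. Ramsey's theorem gives a graph $O$, a vertex $v$ of $O$, and induced copies $O_1,\dots,O_n$ of $O$ with the following properties, where $p_i$ denotes the copy of $p\in V(O)$ in $O_i$:
\begin{itemize}\itemsep=0pt
\item $v_1,\dots,v_n$ form a clique of size $n$;
\item either $O=C_5$ and each $v_i$ is weak in $O_i$, or all $O_i$ are odd antiholes of $G\sm B_1$;
\item for $i<j$, whether $p_i$ and $p'_j$ are equal, adjacent or neither depends only on $(p,p')$.
\end{itemize}
In particular $v_j\notin O_i$ for $j\neq i$. Call $p$ \emph{late} if $p_i$ is adjacent to $v_j$ for $j>i$, and \emph{early} if this holds for $j<i$.
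\begin{quote}
$(\dagger)$ If $f$ is late but not early, and $p$ is not late, then $p_i$ is not adjacent to $f_j$ for $i<j$.
\end{quote}
Indeed, $f_3$ and $f_5$ are non-adjacent, for otherwise $f_5$-$f_3$-$v_4$-$v_2$ is complete to $\{v_6,\dots,v_n\}$. So if $(\dagger)$ fails, then $v_2$-$v_4$-$f_3$-$p_1$-$f_5$ is a $P_5$.

If one vertex of $O$ is only late and another is only early, then by $(\dagger)$ suitable copies of them form a ladder with seven intervals of $v_1,\dots,v_n$. So, reversing the order if necessary, every early vertex is late. If all neighbors of $v$ are late, then $\{v_2,\dots,v_n\}$ is complete to $v_1$ and its neighbors in $O_1$. This gives a $t$-gem or contradicts the weakness of $v_1$. So $v$ has a neighbor $r$ that is neither early nor late. The vertices $r_i$ form a stable set or a clique.

\smallskip\noindent(I) Suppose that they form a stable set, so that we have a spider. At least $n/2$ indices satisfy (i) and (ii) of Lemma~\ref{lem:spider}, so one of them, say $j$, has $\omega(J_j)\le4q/n$. As $O$ has only trivial homogeneous sets, $O_j\cap D_j=\{r_j\}$. The neighbors of $r_j$ in $O_j$ lie in the $P_4$-free set $J$, so $O=C_5$. They form a bad pair $\{v_j,c\}\subseteq J_j$, which has a witness $z$ complete to $W$.

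Let $u\in N(D_j)\sm J_j$. The vertices $u,v_j,c,z$ have at least $t$ common neighbors in $W$, so they do not induce a $P_4$, and $u$ is adjacent to $z$. Thus $N(D_j)\sm J_j$ is complete to the $P_4$ on $\{r_j,v_j,c,z\}$.

Color $G\sm D_j$ by minimality. By Lemmas~\ref{lem:bdd} and~\ref{lem:anchor}, applied in $G\sm(D_j\sm\{r_j\})$, we may assume that $N(D_j)$ has at most $8q/n+g(t,t)$ colors. Since $D_j$ is complete to $v_j$, it lies in $\CC_{t-1}$, so $\chi(D_j)\le(1+\varepsilon/2)q$. Hence the coloring extends to $G$, a contradiction.

\smallskip\noindent(II) Suppose that the $r_i$ form a clique. If $f$ is late but not early, then by $(\dagger)$ we have the path $f_3$-$v_4$-$v_1$-$r_1$-$r_2$. So, by symmetry, each $p_i$ is complete or anticomplete to $\{v_j:j\ne i\}$, and likewise to $\{r_j:j\ne i\}$. Let $U$ and $U'$ be the sets of vertices $p$ of $O$ for which $p_i$ is complete to the first and to the second of these cliques. Both sets are $P_4$-free, $v\in U\sm U'$ and $r\in U'\sm U$. The following statements hold, as do those obtained by exchanging $(v,U)$ with $(r,U')$.
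\begin{enumerate}[(a)]\itemsep=0pt
\item No $o\notin U\cup U'$ has a neighbor $h\in U\sm U'$. Otherwise $o_3$-$h_3$-$v_1$-$r_1$-$r_2$ is a $P_5$.
\item No $p\in U'\sm U$ is adjacent to exactly one of two non-adjacent vertices $h,h'\in U\sm U'$. Otherwise, say, $h'_3$-$v_1$-$h_3$-$p_3$-$r_2$ is a $P_5$.
\item Every non-neighbor $c\in U\sm\{v\}$ of $v$ lies outside $U'$ and is adjacent to $r$.
\end{enumerate}
For (c), the $c_i$ form a clique, since otherwise $c_1$-$v_2$-$v_1$-$c_2$ is complete to $\{v_3,\dots,v_n\}$. If $c\in U'$, then $\{c_4,\dots,c_n\}$ is complete to $v_1$-$v_2$-$r_2$-$r_3$. So $c\notin U'$, and (b) applies.

Suppose that $O=C_5$. By (F2) and the weakness of $v_1$, the set $U$ contains a non-neighbor $c$ of $v$. By (c), the neighbors of $r$ are $v$ and $c$, and neither is in $U'$. By (F2), $U'$ contains a non-neighbor of $r$. By (c) again, each such vertex lies outside $U$ and is adjacent to $v$. So, writing $O=rvxyc$, we have $x\in U'\sm U$. But $x$ is adjacent to $v$ and not to $c$, contrary to (b).

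So $O$ is an odd antihole. Order it cyclically so that consecutive vertices are non-adjacent. If $o\notin U\cup U'$, then by (a) $o$ lies between $v$ and $r$, and all other vertices lie in $U\cap U'$. These contain a $P_4$, so $V(O)=U\cup U'$. If two consecutive vertices lie outside $U$, then by (b) the two vertices next to them lie in $U'$, and $U'$ contains a $P_4$. A maximal run of consecutive vertices of $U$ has length at most three. It cannot have length two, as the run and the two vertices next to it, taken in $O_2$, would form a $C_5$ with $v_1$. So $O$ consists of odd runs separated by single vertices. Its length is therefore even, a contradiction.
\end{proof}

\begin{theorem}\label{thm:frugal}
For all $t,m$ there is a constant $c$ with the following property. Let $G\in\CC_t$, and let $R$ be a stable set such that each $N(r)$ with $r\in R$ is $P_4$-free with clique number at most $m$. Then $G\sm R$ has a frugal coloring with at most $\chi(G)+c$ colors.
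\end{theorem}
\begin{proof}
Let $U$ be the union of the anticomponents of the sets $N(r)$, $r\in R$, that have no anchor. We claim that $\omega(U)$ is bounded. Let $K\subseteq U$ be a clique, and for each $v\in K$ choose $r(v)\in R$ showing that $v\in U$. Each $r(v)$ has at most $m$ neighbors in $K$. So at least $|K|/(2m)$ of the pairs $v,r(v)$ form a spider. If $K$ is large enough, some index $j$ satisfies (i) and (ii) of Lemma~\ref{lem:spider}. By (i), the anticomponent of $N(r_j)$ containing $v_j$ lies in $N(D_j)$, and hence in $J_j$. By (ii) it has an anchor, a contradiction.

Color $U$ by applying Lemma~\ref{lem:two} to $U\cup R$, and color $G\sm(R\cup U)$ with $\chi(G)$ other colors. Every cell $S$ with no anchor now has at most $2\omega(S)$ colors. Improve the coloring on the other cells one at a time, using Lemma~\ref{lem:anchor}(ii).
\end{proof}

\subsection{Coloring around a thick pentagon}

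We first show that a gem-free graph can come close to the bound only because of a large pentagon.

\begin{lemma}\label{lem:gem}
Let $G\in\CC_1$ have $\omega(G)\le q$, and let $k\ge\frac76q$ be an integer. If every pentagon of $G$ has at most $2k$ vertices, then $\chi(G)\le k$. In particular, $\chi(G)\le k_1(q)$ always holds.
\end{lemma}
\begin{proof}
A pentagon has at most $\lfloor\frac52q\rfloor\le2k_1(q)$ vertices, and $k_1(q)\ge\frac76q$ for $q\ge2$. So the first assertion implies the second.

A minimal counterexample $G$ is connected and imperfect, so it contains a $C_5$ \cite{SPGT}. The structure theorem of \cite{CKMM} leaves two possibilities. In the first (the class $\mathcal H$ there), there are non-empty sets $S,S'$ such that $S$ is a $P_4$-free homogeneous set of $G\sm S'$ with a neighbor outside $S'$, the components of $S'$ are homogeneous, and $N(S')\subseteq S$. Non-adjacent vertices of $S$ then have nested neighborhoods in $S'$. By Lemma~\ref{lem:nest}, $S\cup S'$ has a $k$-coloring with $\omega(S)$ colors on $S$, and this can be combined with a $k$-coloring of $G\sm S'$. (That such graphs are not critical is also proved in \cite{CH}.)

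In the second, $G$ arises from one of the graphs $G_1,\dots,G_{10}$ of \cite{CKMM} by substituting $P_4$-free graphs for its vertices. By minimality, each vertex $i$ is replaced by a clique, say of size $w_i$.

\smallskip\noindent(I) Each of these graphs other than $G_7$ is an induced subgraph of one of the following four, so by allowing $w_i=0$ we need only treat these. We give them by their maximal stable sets:
\begin{align*}
G_5:&\quad 13,\ 14,\ 248,\ 2568,\ 5678,\ 357;\\
G_6:&\quad 138,\ 148,\ 24,\ 256,\ 567,\ 357,\ 378;\\
G_9:&\quad 14,\ 247,\ 2679,\ 2569,\ 3569,\ 3589,\ 138;\\
G_{10}:&\quad \{2j,2j+2,2j+4\}\pmod 9,\quad j=0,\dots,8.
\end{align*}
In each of them, the non-neighbors of every vertex induce a bipartite graph. Shepherd \cite{Sh} proved that the stable set polytope of a graph with this property is defined by $x\ge0$ and the inequalities $x(K)+\sum_l x(B_l)/\alpha(B_l)\le1$, where the clique $K$ and the induced prime antiwebs $B_l$ are pairwise complete. Here a \emph{prime antiweb} has vertex set $\mathbb Z_n$, with two vertices adjacent when their circular distance is at least $d$, where $2\le d<n/2$ and $\gcd(n,d)=1$. Its stability number $\alpha$ is $d$.

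The prime antiwebs on at most nine vertices are $C_5$, $C_7$, $C_9$, $\overline{C_7}$, $\overline{C_9}$ and the Wagner graph ($C_8$ with its four long diagonals). All but $C_5$ contain a $P_5$ or a gem, and no vertex is complete to a $C_5$. So the vector $w/k$ lies in the polytope. Thus the maximal stable sets can be given weights of total $k$ that cover each vertex $i$ at least $w_i$ times.

Divide a circle of length $k$ into half-open arcs with these lengths, in the order listed above. The sets containing $i$ are cyclically consecutive, so their arcs contain at least $w_i$ of the $k$ integer points. These points define a $k$-coloring.

\smallskip\noindent(II) The graph $G_7$ consists of the triangles $123$ and $456$ and the edges $14,25,36,17,57,28,48$. Put
\[\sigma=\max\{0,w_1+w_5+w_7-k\},\qquad\sigma'=\max\{0,w_2+w_4+w_8-k\},\]
and let $a=\min\{w_1,w_5\}$, $b=\min\{w_2,w_4\}$ and $e=k-q\ge q/6$. If $\sigma>0$ then $\sigma\le a-e$, and if $\sigma'>0$ then $\sigma'\le b-e$.

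We claim that $w_3+w_6+\sigma+\sigma'\le k$. This is clear if $\sigma=\sigma'=0$. If exactly one is positive, it follows from the pentagon $17563$ or $28463$. If both are positive, we use $w_3+w_6\le\min\{q,2(q-a-b)\}\le\frac32q-a-b$ to bound the sum by $\frac32q-2e\le k$.

Use $\sigma$ colors on both cliques 1 and 5, and $\sigma'$ colors on both 2 and 4. The rest of the cliques $1,\dots,6$ is the complement of a bipartite graph and has clique number at most $k-\sigma-\sigma'$, so the remaining colors suffice for it. By the choice of $\sigma$ and $\sigma'$, the coloring extends to the cliques 7 and 8.
\end{proof}

The next proof uses, as in \cite{CKMM}, the removal of a stable set that meets all maximum cliques.

\begin{lemma}\label{lem:tight}
Let $G\in\CC_t$ have $\omega(G)\le q$. Suppose that $G$ has a pentagon $Q$ with $|Q|\ge\max\{2.49q,\ 2q+200t\}$ in which every vertex of $G$ has a neighbor. Then $\chi(G)\le\lceil\frac{5q+1}4\rceil$.
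\end{lemma}
\begin{proof}
Take a counterexample with $|V(G)|$ minimum, over all $q$, and then with $|Q|$ maximum. Put $w_i=|Q_i|$. Then $q\ge400t$ and $w_i\ge|Q|-2q\ge0.49q$. Theorem~\ref{thm:struc} applies with $F=\es$. Every vertex is complete to two of the cliques $Q_i$, so $F$ stays empty if we replace $Q_i$ by another clique of $A_i$. Hence $\omega(A_i)=w_i$.

There is no redundant set, since it could be deleted and then given colors of $Q_i$. Also, no stable set meets all maximal cliques, since deleting it would preserve the hypotheses with $q-1$ in place of $q$. By Theorem~\ref{thm:struc}(c),(e), $Z$ is complete to the rest of $G$. So $Z=\es$, for otherwise a maximal stable set of $Z$ meets all maximal cliques.

Suppose that $u\in X_5$, or that $u\in Y_1$ has a neighbor in a component $B$ of $A_2$ with $\omega(B)\ge t$. In the second case replace $Q_2$ by a maximum clique of $B$. Using primes for the resulting partition, we have $u\in X_5'$ in both cases. Let $E$ be the anticomponent of $X'_5$ containing $u$. By Theorem~\ref{thm:struc}, $E$ is homogeneous, and the vertices anticomplete to $E$ form components of $A_5'$ and redundant components of $A_2'$ and $A_3'$. A redundant component of $A'_3$ is complete to $Q_2\subseteq A_2'$, so it would be redundant for $Q$ as well. A redundant component of $A_2'$ is anticomplete to $A_5'$. So $E$ and these components are pairwise anticomplete $P_4$-free homogeneous sets, and every maximal clique meets one of them. Taking a maximal stable set from each gives a stable set that meets all maximal cliques, a contradiction.

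By symmetry, $X=\es$, and every component of $A_{j-1}$ or $A_{j+1}$ with a neighbor in $Y_j$ has clique number less than $t$. We now color $G$ directly. Put $\tau_1=\tau_3=\tau_5=\lceil q/2\rceil$, $\tau_2=\tau_4=\lfloor q/2\rfloor$, and
\[h_i=\max\{w_i,\ \min\{\tau_i,\,q-w_{i-1},\,q-w_{i+1}\}\}.\]
If $h_i=w_i$ then $h_i+h_{i\pm1}\le q$, and otherwise $h_i\le\tau_i$. So $h_i+h_{i+1}\le\tau_i+\tau_{i+1}$ and $\sum h_i\le(5q+1)/2$.

Call a component $L$ of $A_i$ \emph{double} if it has neighbors in both $A_{i+2}$ and $A_{i-2}$. In this case let $\beta$ and $\beta'$ be the largest clique numbers of components of $A_{i+2}$ and of $A_{i-2}$ adjacent to $L$. We claim that
\begin{equation}\label{eq:double}
\omega(L)<t\quad\text{and}\quad\omega(L)\le(h_{i+2}-\beta)+(h_{i-2}-\beta').
\end{equation}
Let $i=5$. The set $L$ is complete to a $P_4$ through $Q_1,A_2,A_3,Q_4$, which gives the first inequality. We have $\omega(L)+\beta\le q-w_1$ and $\omega(L)+\beta'\le q-w_4$. So the second holds if $h_2\ge q-w_1$ or $h_3\ge q-w_4$. Otherwise $h_2\ge\min\{\tau_2,q-w_3\}$ and $h_3\ge\min\{\tau_3,q-w_2\}$, so $h_2+h_3\ge q\ge\omega(L)+\beta+\beta'$.

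Increase $h_1$ by one if necessary, so that $\sum h_i=2k$ for an integer $k\le\lceil\frac{5q+1}{4}\rceil$. Partition $k$ colors into linearly ordered palettes $\Pi_1,\dots,\Pi_5$ of sizes $p_j=k-h_{j+2}-h_{j-2}$. Then $p_{i-1}+p_{i+1}=h_i$ and $p_j\ge1.245q-(q+2)\ge0.24q$. The palette $\Pi_j$ will be used only on $A_{j-1}\cup A_{j+1}\cup Y_j$. Since $\omega(Y_j)\le0.02q$, we can color $Y_j$ from $\Pi_j$ without its first $t$ or last $t$ colors.

Each component $L$ of $A_i$ gets $\omega(L)$ colors, forming an initial segment of $\Pi_{i+1}$ and a final segment of $\Pi_{i-1}$. If $L$ is anticomplete to $A_{i+2}$, it takes as many as possible from $\Pi_{i+1}$. Otherwise, if it is anticomplete to $A_{i-2}$, it takes as many as possible from $\Pi_{i-1}$. If $L$ is double, it takes at most $h_{i+2}-\beta$ from $\Pi_{i+1}$ and at most $h_{i-2}-\beta'$ from $\Pi_{i-1}$, as \eqref{eq:double} allows.

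There is no conflict with $Y$. It remains to check adjacent components $L\subseteq A_i$ and $L'\subseteq A_{i+2}$ that both use $\Pi_{i+1}$. If both are double, they take fewer than $2t$ of its colors. If neither is, they take $\omega(L)+\omega(L')-p_{i-1}-p_{i+3}\le0.51q-0.48q$. If only one is double, say $L$, then $L'$ takes $p_{i+1}-(h_{i+2}-\omega(L'))$ colors and $L$ takes at most $h_{i+2}-\omega(L')$. In each case the two segments are disjoint.
\end{proof}

From now on $s=5t$.

\begin{lemma}\label{lem:core}
Let $q$ be sufficiently large in terms of $t$, and let $G\in\CC_t$ have $\omega(G)\le q$. Let $Q$ be a largest $s$-thick pentagon of $G$, and suppose that there is no redundant set. Put $H=A\cup X\cup Y$ and $m=\omega(Z)$. Then there is a union $F_0$ of components of $F$ such that:
\begin{enumerate}[(i)]\itemsep=0pt
\item every vertex of $F_0$ is complete to a clique of size $s$;
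\item every non-split anticomponent of $X\cup Y$ is homogeneous in $H\cup F_0$;
\item $H\cup F_0$ has a coloring with $k_t(q)-2m$ colors in which every split anticomponent $E$ with a neighbor in $F\sm F_0$ has $\omega(E)$ colors.
\end{enumerate}
\end{lemma}
\begin{proof}
Letters (a)--(f) refer to Theorem~\ref{thm:struc}, and $Y=Y_1\cup Y_4$. Each $X_i\cup Z$ is complete to a $P_4$, so $m<t$ and $\omega(X\cup Z)<s$.

\smallskip\noindent(I) Suppose that $|Q|<2.49q$. For $i\in\{1,4\}$, let $Y_i^*$ be the set of vertices of $Y_i$ adjacent to a vertex of $A\cup Y$ that is mixed on $Y_i$. Let $u\in A\cup Y$ be mixed on $Y_1$. By (a) and (b), $u$ is complete to one of $Q_3,Q_4$ and anticomplete to the other. So there are non-adjacent $v,v'\in Q_1\cup Q_3\cup Q_4$ with $u$ adjacent only to $v$. For a non-neighbor $y\in Y_1$ of $u$, (d) shows that $N(u)\cap Y_1$ is complete to the path $u$-$v$-$y$-$v'$. Applying (F3) in $\Gamma(Q_3)$ and $\Gamma(Q_4)$ gives $\omega(Y_1^*)<4t$. Likewise $\omega(Y_4^*)<4t$.

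If $E$ is split, then $Y\sm E\subseteq Y_1^*\cup Y_4^*$ by (f). So if there are several split anticomponents, all of them lie in $Y_1^*\cup Y_4^*$, and each has clique number less than $4t$. If a split $E^*$ has $\omega(E^*)\ge s$, it is therefore the only one, and we put $F_0=F\cap N(E^*)$. Otherwise put $F_0=\es$. By (b) and (f), $F_0$ is a union of components of $F$ and satisfies (i).

For (ii), suppose that $f\in F_0$ is adjacent to $u$ but not to $u'$, where $u,u'$ are non-adjacent vertices of a non-split anticomponent. Take a clique $W\subseteq E^*$ of size $t$. It lies in $Y_1$ or in $Y_4$, so some $v\in Q$ is complete to $W\cup\{u,u'\}$. Then $f$-$u$-$v$-$u'$ is a $P_4$ in $\Gamma(W)$. With (d), this proves (ii).

Let $B$ be the union of $X$, $Y_1^*$, $Y_4^*$ and the split anticomponents of clique number less than $s$. The sets $Y_1\sm B$, $Y_4\sm B$, $F_0$ and the components of the $A_i$ partition $(H\cup F_0)\sm B$ into $P_4$-free sets that are homogeneous in it. Add to $B$ those with clique number less than $t$. Then $\omega(B)$ is bounded in terms of $t$.

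Each remaining part contains a clique of size $t$, so its neighborhood in the remaining graph is $P_4$-free. Hence that graph is gem-free. It has no pentagon with at least $2.49q$ vertices, since such a pentagon would be $s$-thick and larger than $Q$. By Lemma~\ref{lem:gem}, $\lceil1.245q\rceil$ colors suffice for it. Color $B$ with a bounded number of new colors, giving each split anticomponent $E$ with $\omega(E)<s$ its own $\omega(E)$ colors. This proves (iii).

\smallskip\noindent(II) Suppose that $|Q|\ge2.49q$, and put $F_0=\es$. Then (i) and (ii) hold. By (c) and (e), $Z$ is complete to $H$. So $H\in\CC_{t-m}$ and $\omega(H)\le q-m$.

For each split $E$ with a neighbor in $F$, put $\theta(E)=\min\{\omega(E_1),\omega(E_4)\}$. Let $\theta$ be the sum of these numbers, so that $\theta\le\omega(Y_1)\le0.02q$. For each such $E$, repeat the following $\theta(E)$ times: remove, in turn, a maximal stable set from what remains of each of
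\[E\cup A_5,\quad A_2\cup A_5,\quad A_3\cup A_5,\quad A_2\cup A_4,\quad A_1\cup A_3.\]
By (f), each of these is a union of two anticomplete sets. So each surviving component of $A_1,\dots,A_5$ has lost $\theta,2\theta,2\theta,\theta,3\theta$ respectively from its clique number. Each $E_1$ and $E_4$ has lost $\theta(E)$.

We claim that the remainder $H'$ of $H$ has $\omega(H')\le q'$, where $q'=q-m-4\theta$. Suppose that $K$ is a larger clique of $H'$, so that $\theta>0$. We have $|K|>0.9q$ and $\omega(X\cup Y)\le0.05q$, while each $A_i$, and also $A_1\cup A_4$, has clique number at most $0.51q$. So $K$ meets two consecutive sets $A_i,A_{i+1}$. Replace these two parts of $K$ by maximum cliques of the components containing them. This adds $4\theta$ vertices or more if $i\in\{2,4,5\}$, and $3\theta$ or more otherwise. If $i=1$, then by (f) each $E_4$ is complete to the rest of the new clique, so we gain a further $\theta$ in these sets. The case $i=3$ is symmetric. In all cases $\omega(H)>q-m$, a contradiction.

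If $t-m=1$, then $\chi(H')\le k_1(q')$ by Lemma~\ref{lem:gem}. Otherwise, as $Q$ has lost at most $9\theta$ vertices, Lemma~\ref{lem:tight} gives $\chi(H')\le\lceil\frac{5q'+1}4\rceil\le k_2(q')$. With the $5\theta$ removed sets, the number of colors is at most
\[5\theta+k_{t-m}(q')=k_{t-m}(q-m)=k_t(q)-2m.\]
For each $E$ considered above, $E\cap H'$ lies in $E_1$ or in $E_4$, so it is homogeneous in $H'$. We may therefore assume that it has only $\omega(E)-\theta(E)$ colors. This proves (iii).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dich}}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} Tightness was shown in Section~1, and the case $t=1$ is in Lemma~\ref{lem:gem}. Fix $q$ sufficiently large in terms of $t$, and put $k=k_t(q)$. We prove the following statement by induction on $|V(G)|$. The theorem is the case $R=\es$.
\begin{quote}
Let $G\in\CC_t$ have $\omega(G)\le q$, and let $R$ be a stable set such that each $N(r)$ with $r\in R$ is $P_4$-free with clique number less than $s$. Then $G\sm R$ has a frugal $k$-coloring.
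\end{quote}
If $G$ has no $s$-thick pentagon, this follows from Theorem~\ref{thm:thin} with $\varepsilon=0.1$ and Theorem~\ref{thm:frugal}. Otherwise let $Q$ be a largest one, numbered so that $Y=Y_1\cup Y_4$. Then $\omega(A_i)=|Q_i|$. Every vertex outside $F$ is complete to some $Q_i$, so $R\subseteq F$. A redundant subset of $A_i$ meets no cell, so it can be deleted and afterwards given colors of $Q_i$. Thus we may assume that there is none. Take $H$, $m$, $F_0$ and a coloring $\psi$ of $H\cup F_0$ from Lemma~\ref{lem:core}. By part (i) of that lemma, $R\cap F_0=\es$.

Let $S$ be the union of the anticomponents of $X\cup Y$ that have a neighbor in $F\sm F_0$. Choose $r\in Q_5$, let $G'$ be the subgraph induced by $(F\sm F_0)\cup Z\cup S\cup\{r\}$, and put $R'=R\cup\{r\}$. The neighborhood of $r$ in $G'$ is a $P_4$-free subset of $X\cup Z$, so it has clique number less than $s$. By induction, $G'\sm R'$ has a frugal $k$-coloring $\varphi$. The vertices of $R$ have the same neighborhoods in $G'$ as in $G$. Since $Z$ is a union of anticomponents of the neighborhood of $r$, it has at most $2m$ colors.

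Let $E\subseteq S$ be an anticomponent of $X\cup Y$. We make $\varphi$ and $\psi$ induce the same partition of $E$. Suppose first that $E$ is not split, and let $u,u'\in E$ be non-adjacent. By Theorem~\ref{thm:struc}(d), they have the same neighbors outside $E\cup F$. Their neighborhoods in $F$ are nested, since otherwise Theorem~\ref{thm:struc}(b) gives a path $f$-$u$-$v$-$u'$-$f'$ with $f,f'\in F$ and $v\in Q$. By Lemma~\ref{lem:nest}, we can improve $\varphi$ so that $E$ has $\omega(E)$ colors. As $E$ is homogeneous in $H\cup F_0$, we can copy this partition to $\psi$. If $E$ is split, then it is homogeneous in $G'$, and we copy the partition from $\psi$ to $\varphi$, using colors already on $E$. Every cell that meets $E$ contains it, so $\varphi$ stays frugal.

These anticomponents are complete to each other and to $Z$. So we can rename the at most $k-2m$ colors of $\psi$ so that $\psi$ agrees with $\varphi$ on $S$ and avoids the colors of $Z$. The vertices of $(H\cup F_0)\sm S$ have no neighbors in $F\sm F_0$. Hence the two colorings combine into a frugal $k$-coloring of $G\sm R$. \hfill$\Box$

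\medskip
\noindent{\bf Proof of Theorem~\ref{thm:dich}.} The first assertion follows from Theorem~\ref{thm:main}, from \cite{Gy} for small clique numbers, and from the bound $\lceil\frac{5\omega-1}4\rceil$ for ($P_5,C_4$)-free graphs \cite{BGS}. For the second, consider the following triangle-free graphs, for $n\ge8$:
\begin{enumerate}[(1)]\itemsep=0pt
\item $n$ disjoint copies of $C_5$;
\item $n$ disjoint copies of $C_7$;
\item the Wagner graph with each vertex replaced by a stable set of size $n$;
\item the graph with vertices $a_i,b_i,c_i$ ($1\le i\le n$) and edges $a_ic_i$, $b_ic_i$ and $a_ib_j$ for $i\ne j$ (compare \cite{HK}).
\end{enumerate}
Their complements are $P_5$-free, have clique numbers $2n$, $3n$, $3n$, $n+1$, and have chromatic numbers at least $3n$, $4n$, $4n$, $3n/2$. So all of them satisfy $\chi\ge\frac43\omega$. We are done unless $\overline H$ is an induced subgraph of a member of each of the four families.

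In that case, by (1) and (2), the components of $\overline H$ are paths on at most four vertices. If at most one of them has an edge, then $H$ is an induced subgraph of some $t$-gem. Suppose that two have an edge. In (4), the vertices anticomplete to any edge induce a $P_3$-free graph, so every component of $\overline H$ has at most two vertices. In the Wagner graph only two vertices are anticomplete to any edge, so (3) has no induced $2K_2+K_1$. Therefore $\overline H=2K_2$, and $H=C_4$. \hfill$\Box$

\end{document}
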